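\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[A short proof of moderate deviations for a reaction diffusion model]{A short proof of moderate deviation principles for a reaction diffusion model in non-equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

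\begin{document}

\begin{abstract}
We consider the symmetric exclusion process with a Glauber dynamics, started from a product measure which is not invariant. Zhao \cite{zhao2024reaction} proved that its density fluctuation field satisfies a moderate deviation principle when the interaction is weak. We give a short and self-contained proof, based on one $L^p$ estimate with a time-dependent exponent and on the finite-dimensional G\"artner--Ellis theorem. The same proof works for every value of the interaction parameter, and in dimensions $d\leq 4$ it covers all moderate deviation scales.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit is a law of large numbers for the density of an interacting particle system. The associated central limit theorems and large deviations are treated in \cite{klscaling}, and moderate deviations describe the scales which separate these two regimes. For the symmetric simple exclusion process (SSEP) in equilibrium, a moderate deviation principle (MDP) is due to Gao and Quastel \cite{gao2003moderate}. Further equilibrium results can be found in \cite{wang2006moderate,xue2021moderate,zhao2024wasep}, and Xue \cite{xue2024nonequilibrium} treated the one-dimensional SSEP out of equilibrium. When the drift of the density field is not linear in the occupation variables, one has to show that its nonlinear part can be discarded outside an event of super-exponentially small probability. This is the super-exponential Boltzmann--Gibbs principle.

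The model considered here is the SSEP with a Glauber dynamics. Its hydrodynamic limit was derived in \cite{de1986reaction}, its large deviations in \cite{jona1993large,landim2018hydrostatics}, and its fluctuations were studied in \cite{jaram20nonequilireaction,gonccalves2024clt}. Zhao \cite{zhao2024reaction} proved the MDP from a non-invariant product measure, and applied it to occupation times in \cite{zhao2026occupation}. To our knowledge, the proof in \cite{zhao2024reaction} is the only one available. It takes as input two versions of the main lemma of Jara and Menezes \cite{jara2018non,gonccalves2024clt}. For the upper bound it also uses the Garsia--Rodemich--Rumsey inequality and a minimax theorem. For the lower bound it establishes the hydrodynamic limit of a perturbed dynamics by the relative entropy method, and then represents and regularizes the paths of finite rate.

Our purpose is to give a simpler proof of this MDP, see Theorem \ref{thm mdp}. None of the above results is assumed. The dynamics is controlled through a single inequality, Proposition \ref{prop key}, which we obtain by differentiating the $L^p$ norm of a Feynman--Kac density while $p$ decreases in time. It shows that the time integral of the nonlinear term has an exponential moment with a parameter \emph{independent of $n$}. This is far more than the MDP requires, so that a crude bound takes care of the supremum over time. We then compute the limiting Laplace transform of the linear functionals which define the rate function. The upper bound follows from Chebyshev's inequality and the lower bound from the G\"artner--Ellis theorem in finite dimension. Without extra work, the argument removes the smallness condition on the interaction in \cite{zhao2024reaction} and enlarges the range of scales for $d\geq2$.

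Several ideas are borrowed. The exponential martingale is the one used in \cite{gao2003moderate,zhao2024reaction}. Differentiating an $L^{p(t)}$ norm to produce an entropy term goes back to Gross \cite{gross1975}. Our differential inequality interpolates between Yau's inequality \cite{yau1991}, which corresponds to $p\downarrow1$, and the Feynman--Kac bound of \cite[Lemma A.2]{jara2018non}, which corresponds to $p=2$. The static estimate that we need, Lemma \ref{lem static}, is a special case of the main lemma \cite[Lemma 3.1]{jara2018non}. We prove it in full. The scheme of its proof, an integration by parts followed by the entropy inequality, is that of Jara and Menezes. Their flow lemma and block averages are replaced by the resolvent of the discrete Laplacian, and their concentration estimates by a Gaussian integral as in \cite{hsu2012}. Finally, passing from finite-dimensional projections to paths by exponential tightness is a classical device, see \cite[Chapter 4]{dembo1998}.

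Section \ref{sec model} describes the model and states the theorem. Section \ref{sec upper} contains all the estimates and the upper bound, and Section \ref{sec lower} contains the lower bound.

\subsection{Notation}
The relation $x\sim y$ means that $x$ and $y$ are nearest neighbors, and $e_1,\dots,e_d$ is the canonical basis. For positive sequences, $a_n\ll b_n$ stands for $a_n/b_n\to0$. Constants denoted by $C$ never depend on $n$ and may change from line to line. The integer $n$ is always assumed to be large. We set $\|H\|_{C^1}=\max\{\|H\|_\infty,\|\partial_{u_1}H\|_\infty,\dots,\|\partial_{u_d}H\|_\infty\}$, and $\<k\>=1+|k|$ for $k\in\Z^d$.

\section{Model and results}\label{sec model}

Let $\T_n^d=\Z^d/(n\Z^d)$ and $\Omega_n=\{0,1\}^{\T_n^d}$. Fix $a,b>0$ and $\lambda>-a$. We consider the Markov process $\eta(t)$ on $\Omega_n$ with generator
\[
L_nf(\eta)=n^2\sum_{x\in\T_n^d}\sum_{i=1}^d\big[f(\eta^{x,x+e_i})-f(\eta)\big]+\sum_{x\in\T_n^d}c_x(\eta)\big[f(\eta^x)-f(\eta)\big].
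\]
Here $\eta^{x,y}$ is $\eta$ with the occupations of $x$ and $y$ exchanged, $\eta^x$ is $\eta$ with $\eta_x$ replaced by $1-\eta_x$, and
\[
c_x(\eta)=\Big(a+\frac{\lambda}{2d}\sum_{y\sim x}\eta_y\Big)(1-\eta_x)+b\eta_x.
\]
Denote by $\nu^n_\rho$ the Bernoulli product measure of density $\rho$, and put $\chi(\rho)=\rho(1-\rho)$,
\begin{align*}
F(\rho)&=E_{\nu^n_\rho}[c_x(\eta)(1-2\eta_x)]=(a+\lambda\rho)(1-\rho)-b\rho,\\
G(\rho)&=E_{\nu^n_\rho}[c_x(\eta)]=(a+\lambda\rho)(1-\rho)+b\rho.
\end{align*}
The polynomial $F$ has degree at most two and $F(0)>0>F(1)$. Hence it has exactly one zero $\rho_*$ in $(0,1)$, and $F'(\rho_*)<0$. The process starts from $\nu:=\nu^n_{\rho_*}$. We write $\P$ and $\E$ for its law and expectation, and $\bar\eta_x=\eta_x-\rho_*$.

Let $\mathcal D(\T^d)$ be the space of smooth functions on $\T^d=\R^d/\Z^d$, with dual $\mathcal D'(\T^d)$. The rescaled density fluctuation field is given by
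\[
\<\mu^n_t,H\>=\frac1{a_n}\sum_{x\in\T_n^d}\bar\eta_x(t)H(\tfrac xn),\qquad H\in\mathcal D(\T^d),
\]
where the sequence $a_n$ satisfies the following condition.

\begin{assumption}\label{assump}
$\max\{n^{d/2},n^{d-2}\}\ll a_n\ll n^d$.
\end{assumption}

Fix $T>0$. We regard $\mu^n=\{\mu^n_t,0\leq t\leq T\}$ as an element of the space $\mathcal X=D([0,T],\mathcal D'(\T^d))$ of c\`adl\`ag paths, with the uniform weak topology: $\mu^{(j)}\to\mu$ when $\sup_{t\leq T}|\<\mu^{(j)}_t-\mu_t,H\>|\to0$ for each $H\in\mathcal D(\T^d)$.

We now define the rate function. Let $C^{1,\infty}$ be the space of functions $H$ on $[0,T]\times\T^d$ such that $H$, $\partial_tH$ and all their spatial derivatives are continuous. With $\mathcal A=\Delta+F'(\rho_*)$, set
\begin{align*}
\ell_T(\mu,H)&=\<\mu_T,H_T\>-\<\mu_0,H_0\>-\int_0^T\<\mu_s,(\partial_s+\mathcal A)H_s\>\,ds,\\
[H,H]&=\chi(\rho_*)\sum_{i=1}^d\|\partial_{u_i}H\|^2_{L^2([0,T]\times\T^d)}+\frac{G(\rho_*)}2\|H\|^2_{L^2([0,T]\times\T^d)}.
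\end{align*}
The rate function is $\mathcal Q_T(\mu)=\mathcal Q_0(\mu_0)+\mathcal Q_{\rm dyn}(\mu)$, where
\[
\mathcal Q_0(\mu_0)=\sup_{\phi\in\mathcal D(\T^d)}\Big\{\<\mu_0,\phi\>-\frac{\chi(\rho_*)}2\|\phi\|^2_{L^2(\T^d)}\Big\},\qquad
\mathcal Q_{\rm dyn}(\mu)=\sup_{H\in C^{1,\infty}}\big\{\ell_T(\mu,H)-[H,H]\big\}.
\]

\begin{theorem}\label{thm mdp}
Let $d\geq1$, $a,b>0$ and $\lambda>-a$. Under Assumption \ref{assump}, for every closed set $\mathcal C\subset\mathcal X$ and every open set $\mathcal O\subset\mathcal X$,
\begin{align*}
\limsup_{n\to\infty}\frac{n^d}{a_n^2}\log\P(\mu^n\in\mathcal C)&\leq-\inf_{\mu\in\mathcal C}\mathcal Q_T(\mu),\\
\liminf_{n\to\infty}\frac{n^d}{a_n^2}\log\P(\mu^n\in\mathcal O)&\geq-\inf_{\mu\in\mathcal O}\mathcal Q_T(\mu).
\end{align*}
\end{theorem}

\begin{remark}
Let $g_1(n)=n$, $g_2(n)=\log n$ and $g_d(n)=1$ for $d\geq3$. The main theorem of \cite{zhao2024reaction} is the case where $|\lambda|$ is small and $n^{d-1}\sqrt{g_d(n)}\ll a_n\ll n^d$, a condition which implies Assumption \ref{assump}. For $d\leq4$, Assumption \ref{assump} is the whole moderate deviation range $n^{d/2}\ll a_n\ll n^d$. Our $G$ is defined by the same expectation as in \cite{zhao2024reaction}, where its evaluation is misprinted with $a-\lambda\rho$.
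\end{remark}

\begin{remark}
The space $\mathcal X$ is not separable. If an event in the theorem is not measurable, the proof gives the upper bound for its outer probability and the lower bound for its inner probability. The only property of closed sets that we use is that they contain the limits of their convergent sequences.
\end{remark}

\section{The upper bound}\label{sec upper}

In Subsection \ref{subsec martingale} we state the key estimate, Proposition \ref{prop key}, and use it to compute a Laplace transform. Subsection \ref{subsec tight} deals with exponential tightness, and the upper bound is deduced in Subsection \ref{subsec upper}. The proof of Proposition \ref{prop key}, which is independent of the rest, is given in Subsection \ref{subsec key}.

Put
\[
\sigma_n=a_n^2/n^d,\qquad r_n=n^{d-2}g_d(n).
\]
By Assumption \ref{assump},
\begin{equation}\label{scales}
1\ll\sigma_n\ll a_n\ll n^d,\qquad r_n+\log n\ll a_n.
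\end{equation}
We call a sequence of events $E_n$ \emph{negligible} if $\sigma_n^{-1}\log\P(E_n)\to-\infty$.

Two classical concentration inequalities will be used, see \cite[Lemma 2.2 and Theorem 6.2]{blm2013}. By Hoeffding's lemma, a centered variable $X$ with values in an interval of length one satisfies $E[e^{\theta X}]\leq e^{\theta^2/8}$. By the bounded differences inequality, if $g:\Omega_n\to\R$ changes by at most $l$ when one coordinate is flipped, then
\begin{equation}\label{bounded diff}
\nu\big(|g-E_\nu[g]|>z\big)\leq2\exp\big\{-2z^2/(n^dl^2)\big\},\qquad z>0.
\end{equation}

\subsection{An exponential martingale}\label{subsec martingale}
We identify a function $H$ on $\T^d$ with the function $x\mapsto H(x/n)$ on $\T_n^d$. For $h:\T_n^d\to\R$, define
\[
(\Delta_nh)_x=n^2\sum_{y\sim x}(h_y-h_x),\qquad V(h,\eta)=\frac1{2d}\sum_{x\in\T_n^d}\sum_{y\sim x}h_x\bar\eta_x\bar\eta_y,
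\]
and let $\mathcal A_n=\big(1+\frac{\lambda(1-\rho_*)}{2dn^2}\big)\Delta_n+F'(\rho_*)$. Expanding $c_x(\eta)(1-2\eta_x)$ in the variables $\bar\eta$ and using $F(\rho_*)=0$, we find
\[
L_n\bar\eta_x=(\mathcal A_n\bar\eta)_x-\frac\lambda{2d}\sum_{y\sim x}\bar\eta_x\bar\eta_y.
\]
Thus Dynkin's martingale associated with $H\in C^{1,\infty}$ is
\begin{equation}\label{dynkin}
M^n_t(H)=\<\mu^n_t,H_t\>-\<\mu^n_0,H_0\>-\int_0^t\<\mu^n_s,(\partial_s+\mathcal A_n)H_s\>\,ds+\frac\lambda{a_n}\int_0^tV(H_s,\eta(s))\,ds.
\end{equation}
The exponential martingale of the function $\sigma_n\<\mu^n_t,H_t\>$, see \cite[Appendix 1, Section 7]{klscaling}, has mean one and can be written as
\[
\mathcal M^n_t(H)=\exp\Big\{\sigma_n\Big(M^n_t(H)-\int_0^t\Gamma_n(H_s,\eta(s))\,ds\Big)\Big\},
\]
where, with $\Phi(z)=e^z-1-z$,
\begin{align*}
\Gamma_n(H,\eta)={}&\frac{n^2}{\sigma_n}\sum_{x\in\T_n^d}\sum_{i=1}^d\Phi\Big(\frac{a_n}{n^d}(\eta_x-\eta_{x+e_i})\big(H(\tfrac{x+e_i}n)-H(\tfrac xn)\big)\Big)\\
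&+\frac1{\sigma_n}\sum_{x\in\T_n^d}c_x(\eta)\,\Phi\Big(\frac{a_n}{n^d}(1-2\eta_x)H(\tfrac xn)\Big).
\end{align*}
Recall that $0\leq\Phi(z)\leq z^2$ for $|z|\leq1$. If $\|H\|_{C^1}\leq n^d/a_n$, each of the $(d+1)n^d$ terms above, taken with its prefactor, therefore lies in $[0,C\|H\|_{C^1}^2n^{-d}]$. In particular,
\begin{equation}\label{gamma bound}
0\leq\Gamma_n(H,\eta)\leq C\|H\|_{C^1}^2\qquad\text{if }\|H\|_{C^1}\leq n^d/a_n,
\end{equation}
with $C$ independent of $H$. Both $V$ and $\Gamma_n$ will be controlled by the following estimate.

\begin{proposition}[The key estimate]\label{prop key}
There is a constant $\kappa=\kappa(d,a,b,\lambda,T)\in(0,1)$ with the following property. For all large $n$, every continuous function $h:[0,T]\times\T_n^d\to[-1,1]$, every $B\subset\Omega_n$ and every $t\leq T$,
\[
\E\Big[\mathbf 1\{\eta(t)\in B\}\exp\Big\{\kappa\int_0^tV(h_s,\eta(s))\,ds\Big\}\Big]\leq e^{r_n}\,\nu(B)^\kappa.
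\]
\end{proposition}

We apply it once with $B=\Omega_n$ and once with $h=0$.

\begin{lemma}[A super-exponential estimate for the drift]\label{lem drift}
For $h$ as in Proposition \ref{prop key} and $z>0$,
\begin{equation}\label{BG}
\P\Big(\sup_{t\leq T}\Big|\int_0^tV(h_s,\eta(s))\,ds\Big|>z\Big)\leq2(1+Tn^d)\,e^{r_n-\kappa z}.
\end{equation}
In particular, this event is negligible when $z=\varepsilon a_n$ with $\varepsilon>0$ fixed.
\end{lemma}

\begin{proof}
Call the integral $I_t$. Since $|V|\leq n^d$, we have $\sup_{t\leq T}e^{\kappa I_t}\leq1+n^d\int_0^Te^{\kappa I_t}\,dt$. By Proposition \ref{prop key}, the right-hand side has expectation at most $(1+Tn^d)e^{r_n}$. Markov's inequality for $h$ and $-h$ gives \eqref{BG}. The last assertion follows from \eqref{scales}.
\end{proof}

\begin{lemma}[A super-exponential estimate for the compensator]\label{lem compensator}
For $H\in C^{1,\infty}$ and $\varepsilon>0$, the events $\big\{\big|\int_0^T\Gamma_n(H_t,\eta(t))\,dt-[H,H]\big|>\varepsilon\big\}$ are negligible.
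\end{lemma}

\begin{proof}
Since $\Phi(z)=z^2/2+O(|z|^3)$, $E_\nu[(\eta_x-\eta_{x+e_i})^2]=2\chi(\rho_*)$ and $E_\nu[c_x]=G(\rho_*)$,
\[
\lim_{n\to\infty}\int_0^TE_\nu[\Gamma_n(H_t,\cdot)]\,dt=[H,H].
\]
Let $W_t=|\Gamma_n(H_t,\eta(t))-E_\nu[\Gamma_n(H_t,\cdot)]|$, which is bounded by \eqref{gamma bound}. Flipping one coordinate affects at most $4d+1$ terms of $\Gamma_n(H_t,\cdot)$, and so changes it by at most $Cn^{-d}$. By \eqref{bounded diff} and Proposition \ref{prop key} with $h=0$, for $\delta>0$ and $t\leq T$,
\[
\P(W_t>\delta)\leq2\exp\{r_n-\delta^2n^d/C\}.
\]
As $W_t\leq\delta+C\mathbf 1\{W_t>\delta\}$, Markov's inequality yields
\[
\P\Big(\int_0^TW_t\,dt>2T\delta\Big)\leq\frac C\delta\exp\{r_n-\delta^2n^d/C\}.
\]
This proves the lemma because $r_n+\sigma_n\ll n^d$.
\end{proof}

For $v=(\phi,H)\in\mathcal D(\T^d)\times C^{1,\infty}$, define
\begin{gather*}
\ell(\mu,v)=\<\mu_0,\phi\>+\ell_T(\mu,H),\qquad Z_n(v)=\<\mu^n_0,\phi\>+M^n_T(H),\\
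\Lambda(v)=\frac{\chi(\rho_*)}2\|\phi\|^2_{L^2(\T^d)}+[H,H].
\end{gather*}
The first two expressions are linear in $v$ and the third is a quadratic form. By the definition of the rate function,
\begin{equation}\label{legendre}
\mathcal Q_T(\mu)=\sup_v\{\ell(\mu,v)-\Lambda(v)\}.
\end{equation}

\begin{lemma}\label{lem laplace}
For every $v$, we have $\lim_{n\to\infty}\sigma_n^{-1}\log\E[e^{\sigma_nZ_n(v)}]=\Lambda(v)$.
\end{lemma}

\begin{proof}
Write $S_n=\int_0^T\Gamma_n(H_t,\eta(t))\,dt$. The martingale property of $\mathcal M^n(H)$, the independence of the initial occupations and Taylor's formula give
\begin{equation}\label{laplace identity}
\E\big[e^{\sigma_n(Z_n(v)-S_n)}\big]=\prod_{x\in\T_n^d}E_\nu\big[e^{a_nn^{-d}\bar\eta_x\phi(x/n)}\big]=\exp\Big\{\sigma_n\Big(\frac{\chi(\rho_*)}2\|\phi\|^2_{L^2(\T^d)}+o(1)\Big)\Big\}.
\end{equation}
This identity for $2v$ and \eqref{gamma bound} show that $\E[e^{2\sigma_nZ_n(v)}]\leq e^{C\sigma_n}$. Let $E_n=\{|S_n-[H,H]|>\varepsilon\}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem compensator},
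\[
\sigma_n^{-1}\log\E\big[e^{\sigma_nZ_n(v)}\mathbf 1_{E_n}\big]\to-\infty.
\]
Since $S_n\geq0$, the same is true with $Z_n(v)-S_n$ in place of $Z_n(v)$. Outside $E_n$, we may replace $S_n$ by $[H,H]$ in \eqref{laplace identity} at the price of a factor between $e^{-\varepsilon\sigma_n}$ and $e^{\varepsilon\sigma_n}$. It remains to let $\varepsilon\to0$.
\end{proof}

\subsection{Exponential tightness}\label{subsec tight}
Let $\{\psi_k\}_{k\in\Z^d}$ be the real Fourier basis of $L^2(\T^d)$. That is, $\psi_0=1$, and each pair $\pm k\neq0$ labels the functions $\sqrt2\cos(2\pi k\cdot u)$ and $\sqrt2\sin(2\pi k\cdot u)$. Then $\|\psi_k\|_\infty\leq\sqrt2$ and $\|\psi_k\|_{C^1}\leq C\<k\>$. Moreover,
\[
\mathcal A\psi_k=-q_k\psi_k,\qquad\mathcal A_n\psi_k=-q_{n,k}\psi_k,
\]
where $q_{n,k}\to q_k$ for each $k$. Since $F'(\rho_*)<0$, all the $q_{n,k}$ are positive once $n$ is large.

The paths of $\mu^n$ have jumps and the topology is uniform, so we formulate exponential tightness with a decreasing sequence of sets rather than with one compact set.

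\begin{lemma}\label{lem tight}
For every $L>0$ there are sets $\mathcal K_1\supset\mathcal K_2\supset\cdots$ in $\mathcal X$ such that
\begin{itemize}
\item[(i)] $\limsup_{n\to\infty}\sigma_n^{-1}\log\P(\mu^n\notin\mathcal K_j)\leq-L$ for each $j$;
\item[(ii)] every sequence $\mu^{(j)}\in\mathcal K_j$, $j\geq1$, has a convergent subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{dynkin}, the Fourier coefficient $m_k(t)=\<\mu^n_t,\psi_k\>$ satisfies
\begin{equation}\label{mode}
m_k(t)=Y_k(t)-q_{n,k}\int_0^tm_k(s)\,ds,\qquad Y_k(t)=m_k(0)+M^n_t(\psi_k)-\frac\lambda{a_n}\int_0^tV(\psi_k,\eta(s))\,ds.
\end{equation}
Hence $m_k(t)=Y_k(t)-\int_0^tq_{n,k}e^{-q_{n,k}(t-s)}Y_k(s)\,ds$, and $\sup_t|m_k(t)|\leq2\sup_t|Y_k(t)|$.

We estimate the three terms of $Y_k$. By \eqref{bounded diff}, $\P(|m_k(0)|>z)\leq2e^{-\sigma_nz^2}$. By \eqref{BG} and \eqref{scales}, the supremum of the absolute value of the last term exceeds $z$ with probability at most $e^{-\sigma_nz}$, for all $z\geq1$ and all $k$, once $n$ is large. For the martingale, let $t_0<t_1$ and $0<\theta\|\psi_k\|_{C^1}\leq n^d/a_n$. Doob's inequality for $\mathcal M^n_t(\pm\theta\psi_k)/\mathcal M^n_{t_0}(\pm\theta\psi_k)$, together with \eqref{gamma bound}, gives
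\begin{equation}\label{doob}
\P\Big(\sup_{t_0\leq t\leq t_1}|M^n_t(\psi_k)-M^n_{t_0}(\psi_k)|>z\Big)\leq2\exp\Big\{-\sigma_n\big(\theta z-C\theta^2\|\psi_k\|^2_{C^1}(t_1-t_0)\big)\Big\}.
\end{equation}
Take $[t_0,t_1]=[0,T]$, $\theta=1/\|\psi_k\|_{C^1}$ and $z=N\<k\>^2$ with $N\geq1$. The three estimates yield
\[
\P\Big(\sup_{t\leq T}|m_k(t)|>6N\<k\>^2\Big)\leq5\exp\big\{\sigma_n\big(C-N\<k\>/C\big)\big\},
\]
with $C$ independent of $N$ and $k$. Summing over $k$, we obtain
\begin{equation}\label{tight 1}
\lim_{N\to\infty}\limsup_{n\to\infty}\frac1{\sigma_n}\log\P\Big(\sup_{t\leq T}|m_k(t)|>6N\<k\>^2\text{ for some }k\Big)=-\infty.
\end{equation}

Next, write $\omega(m,\delta)=\sup_{|t-s|\leq\delta}|m(t)-m(s)|$. We claim that, for each $k$ and $\varepsilon>0$,
\begin{equation}\label{tight 2}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{\sigma_n}\log\P\big(\omega(m_k,\delta)>\varepsilon\big)=-\infty.
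\end{equation}
Indeed, by \eqref{mode},
\[
\omega(m_k,\delta)\leq\delta q_{n,k}\sup_{t\leq T}|m_k(t)|+\frac{2|\lambda|}{a_n}\sup_{t\leq T}\Big|\int_0^tV(\psi_k,\eta(s))\,ds\Big|+\omega\big(M^n(\psi_k),\delta\big).
\]
The first term is controlled by \eqref{tight 1} and the second by Lemma \ref{lem drift}. For the third, cut $[0,T]$ into $\lceil T/\delta\rceil$ intervals of length $\delta$, the last one possibly shorter. If $\omega(M^n(\psi_k),\delta)>3z$, then the event in \eqref{doob} occurs on one of them. Choosing $\theta=\delta^{-1/2}$, we bound its probability by $2\lceil T/\delta\rceil\exp\{-\sigma_n(z\delta^{-1/2}-C\<k\>^2)\}$. This proves \eqref{tight 2}.

Given $L$, let $\mathcal K_j$ be the set of paths $\mu$ such that
\[
\sup_{t\leq T}|\<\mu_t,\psi_k\>|\leq6N\<k\>^2\ \text{ for all }k,\qquad
\omega\big(\<\mu_\cdot,\psi_k\>,\delta_i\big)\leq1/i\ \text{ whenever }1\leq i\leq j,\ |k|\leq i.
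\]
By \eqref{tight 1} and \eqref{tight 2}, we can choose $N$ and $\delta_1,\delta_2,\ldots>0$ so that (i) holds. Now let $\mu^{(j)}\in\mathcal K_j$. For each $k$, the functions $t\mapsto\<\mu^{(j)}_t,\psi_k\>$ are bounded and asymptotically equicontinuous as $j\to\infty$. By the Arzel\`a--Ascoli argument and a diagonal extraction, along one subsequence they converge uniformly for every $k$, to continuous limits $\hat\mu_k(t)$ bounded by $6N\<k\>^2$. The Fourier coefficients of a smooth function decay faster than any power. Therefore $\mu_t=\sum_k\hat\mu_k(t)\psi_k$ defines an element of $\mathcal X$, and the subsequence converges to it. This is (ii).
\end{proof}

\subsection{Proof of the upper bound}\label{subsec upper}
Let $v_1,v_2,\ldots$ be an enumeration of the finite linear combinations, with rational coefficients, of the pairs $(\psi_k,0)$ and $(0,t^m\psi_k)$, where $k\in\Z^d$ and $m\geq0$. Each $\ell(\cdot,v_i)$ involves finitely many Fourier coefficients, and so it is continuous on $\mathcal X$.

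The $v_i$ are dense in $\mathcal D(\T^d)\times C^{1,\infty}$, for the uniform convergence of $\phi$, $H$, $\partial_tH$ and all their spatial derivatives. For fixed $\mu\in\mathcal X$, the family $\{\mu_t\}_{t\leq T}$ is equicontinuous by the Banach--Steinhaus theorem, so that $\ell(\mu,\cdot)$ is continuous. Thus \eqref{legendre} becomes
\begin{equation}\label{countable}
\mathcal Q_T(\mu)=\sup_{i\geq1}\{\ell(\mu,v_i)-\Lambda(v_i)\}.
\end{equation}

\begin{lemma}\label{lem equivalence}
For each $i$ and $\varepsilon>0$, the events $\{|\ell(\mu^n,v_i)-Z_n(v_i)|>\varepsilon\}$ are negligible.
\end{lemma}

\begin{proof}
Write $v_i=(\phi,H)$, where $H_t=\sum_kf_k(t)\psi_k$ is a finite sum. By \eqref{dynkin},
\[
\ell(\mu^n,v_i)-Z_n(v_i)=\sum_k(q_k-q_{n,k})\int_0^Tf_k(s)m_k(s)\,ds-\frac\lambda{a_n}\int_0^TV(H_s,\eta(s))\,ds.
\]
Use $q_{n,k}\to q_k$ and \eqref{tight 1} for the first term, and Lemma \ref{lem drift} for the second.
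\end{proof}

Let $\mathcal C$ be closed. We may suppose that $\inf_{\mathcal C}\mathcal Q_T>0$. Fix $0<L<\inf_{\mathcal C}\mathcal Q_T$ and take the sets $\mathcal K_j$ of Lemma \ref{lem tight}. We claim that, for some $j$,
\begin{equation}\label{cover}
\mathcal C\cap\mathcal K_j\subset\bigcup_{i\leq j}\{\mu:\ell(\mu,v_i)>\Lambda(v_i)+L\}.
\end{equation}
Otherwise, there are $\mu^{(j)}\in\mathcal C\cap\mathcal K_j$ with $\ell(\mu^{(j)},v_i)\leq\Lambda(v_i)+L$ for all $i\leq j$. A subsequence converges to some $\mu\in\mathcal C$, and $\mathcal Q_T(\mu)\leq L$ by \eqref{countable}. This contradicts the choice of $L$.

By Chebyshev's inequality and Lemma \ref{lem laplace},
\[
\P\big(Z_n(v_i)>\Lambda(v_i)+L-\varepsilon\big)\leq e^{-\sigma_n(L-\varepsilon+o(1))}.
\]
Combining this with \eqref{cover}, Lemma \ref{lem equivalence} and Lemma \ref{lem tight}\,(i), we get
\[
\limsup_{n\to\infty}\sigma_n^{-1}\log\P(\mu^n\in\mathcal C)\leq-L+\varepsilon.
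\]
The upper bound follows by letting $\varepsilon\to0$ and $L\uparrow\inf_{\mathcal C}\mathcal Q_T$.

\subsection{Proof of Proposition \ref{prop key}}\label{subsec key}
The letter $\beta$ denotes a bond $(y,y+e_i)$ of $\T_n^d$. We write $\eta^\beta=\eta^{y,y+e_i}$, and $\nabla_\beta g=g_{y+e_i}-g_y$ for $g:\T_n^d\to\R$. For a probability density $f$ with respect to $\nu$, let
\[
\Ent(f)=\int f\log f\,d\nu,\qquad D_n(f)=n^2\sum_\beta\int\Big(\sqrt{f(\eta^\beta)}-\sqrt{f(\eta)}\Big)^2d\nu.
\]
We begin with the static estimate.

\begin{lemma}\label{lem static}
For every $K\geq1$ there is $\gamma=\gamma(K,d)>0$ such that, for all large $n$, every $h:\T_n^d\to[-K,K]$ and every density $f$,
\[
\int V(h,\cdot)f\,d\nu\leq D_n(f)+\gamma\big(\Ent(f)+r_n\big).
\]
\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ be the Euclidean scalar product on $\R^{\T_n^d}$, and let $R=(1-\Delta_n)^{-1}$, with rows $R_x$. This matrix is symmetric and invariant under the symmetries of the lattice, and its eigenvalues lie in $(0,1]$. In the Fourier basis,
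\[
\tr R=\sum_{k\in\T_n^d}\Big(1+4n^2\sum_{i=1}^d\sin^2\frac{\pi k_i}n\Big)^{-1}\leq\sum_{k\in\Z^d,\ |k|_\infty\leq n/2}\frac1{1+16|k|^2}\leq Cr_n.
\]
Hence the diagonal entry $\tau=R_{xx}=n^{-d}\tr R$ is at most $1/2$ for large $n$.

\emph{Step 1: an identity for $V$.} Evaluating $(1-\Delta_n)R_x=\delta_x$ at $x$, we get by symmetry
\begin{equation}\label{green}
n^2(R_{xx}-R_{xy})=\frac{1-\tau}{2d},\qquad y\sim x.
\end{equation}
Pairing the same equation with $\bar\eta$ and summing by parts gives
\[
\bar\eta_x=(R\bar\eta)_x+n^2\sum_\beta\nabla_\beta R_x\,\nabla_\beta\eta.
\]
By \eqref{green}, the bonds containing $x$ contribute $(1-\tau)\big(\bar\eta_x-\frac1{2d}\sum_{y\sim x}\bar\eta_y\big)$ to the right-hand side. Therefore
\[
\frac{1-\tau}{2d}\sum_{y\sim x}\bar\eta_y=(R\bar\eta)_x-\tau\bar\eta_x+n^2\sum_{\beta\not\ni x}\nabla_\beta R_x\,\nabla_\beta\eta.
\]
Multiply by $\xi_x:=h_x\bar\eta_x/(1-\tau)$, which is at most $2K$ in absolute value, and sum over $x$:
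\begin{equation}\label{V identity}
V(h,\eta)=(\xi,R\bar\eta)-\tau(\xi,\bar\eta)+n^2\sum_\beta U_\beta\,\nabla_\beta\eta,\qquad U_\beta:=\sum_{x\notin\beta}\xi_x\nabla_\beta R_x.
\end{equation}

\emph{Step 2: integration by parts.} The map $\eta\mapsto\eta^\beta$ preserves $\nu$ and $U_\beta$, and changes the sign of $\nabla_\beta\eta$. Factoring $f(\eta)-f(\eta^\beta)$ as a difference of squares and using Young's inequality, we obtain
\begin{align*}
\int U_\beta\,\nabla_\beta\eta\,f\,d\nu&=\frac12\int U_\beta\,\nabla_\beta\eta\,\big[f(\eta)-f(\eta^\beta)\big]\,d\nu\\
&\leq\int\Big(\sqrt{f(\eta^\beta)}-\sqrt{f(\eta)}\Big)^2d\nu+\frac14\int U_\beta^2f\,d\nu.
\end{align*}
By \eqref{green}, $U_\beta$ differs from $\nabla_\beta(R\xi)$ by at most $2Kn^{-2}$. Since $-\Delta_nR=1-R$, it follows that
\[
n^2\sum_\beta U_\beta^2\leq2(R\xi,-\Delta_nR\xi)+8dK^2n^{d-2}\leq2(\xi,R\xi)+8dK^2r_n.
\]
Also, $(\xi,R\bar\eta)\leq\frac12(\xi,R\xi)+\frac12(\bar\eta,R\bar\eta)$ and $\tau|(\xi,\bar\eta)|\leq2K\tr R$. Inserting these bounds in \eqref{V identity} gives
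\begin{equation}\label{two forms}
\int V(h,\cdot)f\,d\nu\leq D_n(f)+\int\big\{(\xi,R\xi)+(\bar\eta,R\bar\eta)\big\}f\,d\nu+CK^2r_n.
\end{equation}

\emph{Step 3: the quadratic forms.} Let $\zeta$ be either $\bar\eta$ or $\xi/(2K)$. Under $\nu$, its coordinates are independent and centered, and each takes values in an interval of length one. Let $X$ be an independent centered Gaussian vector with covariance $R$. By Hoeffding's lemma,
\[
E_\nu\big[e^{(\zeta,R\zeta)}\big]=E_XE_\nu\big[e^{\sqrt2(X,\zeta)}\big]\leq E_X\big[e^{(X,X)/4}\big]=\det(1-R/2)^{-1/2}\leq e^{\tr R}.
\]
The entropy inequality $\int gf\,d\nu\leq\Ent(f)+\log\int e^g\,d\nu$ now yields $\int(\zeta,R\zeta)f\,d\nu\leq\Ent(f)+\tr R$. Together with \eqref{two forms}, this proves the lemma.
\end{proof}

The non-invariance of $\nu$ is also expressed by $V$. Namely, as computed in \cite{zhao2024reaction}, for every function $f$,
\begin{equation}\label{adjoint}
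\int L_nf\,d\nu=\frac\lambda{\rho_*}\int V(\mathbf 1,\cdot)f\,d\nu.
\end{equation}
To check this, note that the exchanges preserve $\nu$ and contribute nothing. Let $\partial_xf$ be the value of $f$ at $\eta_x=1$ minus its value at $\eta_x=0$. Averaging over $\eta_x$ and using $F(\rho_*)=0$, the flips at $x$ contribute
\[
\int\Big[(1-\rho_*)\Big(a+\frac\lambda{2d}\sum_{y\sim x}\eta_y\Big)-b\rho_*\Big]\partial_xf\,d\nu=\frac{\lambda(1-\rho_*)}{2d}\sum_{y\sim x}\int\bar\eta_y\,\partial_xf\,d\nu.
\]
Since $\chi(\rho_*)\int\bar\eta_y\,\partial_xf\,d\nu=\int\bar\eta_x\bar\eta_yf\,d\nu$, we obtain \eqref{adjoint}.

\begin{proof}[Proof of Proposition \ref{prop key}]
Let $\gamma$ be given by Lemma \ref{lem static} for $K=1+|\lambda|/\rho_*$, and set
\[
\alpha_t=\tfrac12e^{-\gamma t},\qquad p_t=\frac1{1-\alpha_t},\qquad\kappa=\alpha_T.
\]
Define $u_t:\Omega_n\to(0,\infty)$ by requiring that, for all $g$,
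\[
\int g\,u_t\,d\nu=\E\Big[g(\eta(t))\exp\Big\{\kappa\int_0^tV(h_s,\eta(s))\,ds\Big\}\Big].
\]
Then $u_0=1$, and the forward equation reads $\int g\,\partial_tu_t\,d\nu=\int\big(L_ng+\kappa V(h_t,\cdot)g\big)u_t\,d\nu$. Consider the density $f_t=u_t^{p_t}/\int u_t^{p_t}\,d\nu$. Differentiating, and using the forward equation with $g=u_t^{p_t-1}$, we get
\begin{equation}\label{gross}
\frac d{dt}\log\|u_t\|_{L^{p_t}(\nu)}=\frac{p_t'}{p_t^2}\Ent(f_t)+\int f_t^{1-\alpha_t}L_n\big(f_t^{\alpha_t}\big)\,d\nu+\kappa\int V(h_t,\cdot)f_t\,d\nu.
\end{equation}
Here $p_t'/p_t^2=\alpha_t'=-\gamma\alpha_t$. For $0<\alpha\leq1/2$ and $z,w>0$, the weighted arithmetic--geometric mean inequality gives
\[
z^{1-\alpha}w^\alpha\leq(1-2\alpha)z+2\alpha\sqrt{zw}=z+\alpha(w-z)-\alpha\big(\sqrt w-\sqrt z\big)^2.
\]
Apply this to each transition $\eta\to\eta'$ of the process, with $z=f_t(\eta)$ and $w=f_t(\eta')$, and drop the squares coming from the flips. We find
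\[
\int f_t^{1-\alpha_t}L_n\big(f_t^{\alpha_t}\big)\,d\nu\leq\alpha_t\Big\{\int L_nf_t\,d\nu-D_n(f_t)\Big\}.
\]
Hence, by \eqref{gross}, \eqref{adjoint} and the linearity of $V$ in its first argument,
\[
\frac d{dt}\log\|u_t\|_{L^{p_t}(\nu)}\leq\alpha_t\Big\{\int V\Big(\frac\lambda{\rho_*}+\frac\kappa{\alpha_t}h_t,\cdot\Big)f_t\,d\nu-D_n(f_t)-\gamma\Ent(f_t)\Big\}\leq\alpha_t\gamma r_n.
\]
The last step is Lemma \ref{lem static}, which applies because $\kappa\leq\alpha_t$. Since $\int_0^t\alpha_s\gamma\,ds\leq1$, we conclude that $\|u_t\|_{L^{p_t}(\nu)}\leq e^{r_n}$. By H\"older's inequality,
\[
\int_Bu_t\,d\nu\leq e^{r_n}\nu(B)^{\alpha_t}\leq e^{r_n}\nu(B)^\kappa.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec lower}

No new probabilistic estimate is needed. In Subsection \ref{subsec reduction} we show that, on the sets $\mathcal K_j$, finitely many of the functionals $\ell(\cdot,v_i)$ are enough to place a path in a given open set. In Subsection \ref{subsec lower} we apply the G\"artner--Ellis theorem to these functionals.

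\subsection{Reduction to finite dimension}\label{subsec reduction}

\begin{lemma}\label{lem neighborhood}
Let $\mathcal O$ be open, let $\mu\in\mathcal O$, and let the sets $\mathcal K_j$ be as in Lemma \ref{lem tight}. Then, for some $j$,
\[
\big\{\pi\in\mathcal K_j:|\ell(\pi,v_i)-\ell(\mu,v_i)|<1/j\text{ for all }i\leq j\big\}\subset\mathcal O.
\]
\end{lemma}

\begin{proof}
Suppose not, and for each $j$ pick a path in the set on the left which is outside $\mathcal O$. A subsequence converges to some $\pi\notin\mathcal O$, and $\ell(\pi-\mu,v_i)=0$ for all $i$. By density, $\ell(\pi-\mu,v)=0$ for all $v$.

Given $k\in\Z^d$, $g\in C([0,T])$ and $z\in\R$, let $f$ solve $f'-q_kf=-g$ with $f(T)=z$. For $H_t=f(t)\psi_k$ and $v=(H_0,H)$, we obtain
\[
0=\ell(\pi-\mu,v)=z\<\pi_T-\mu_T,\psi_k\>+\int_0^Tg(t)\<\pi_t-\mu_t,\psi_k\>\,dt.
\]
Thus $\<\pi_t-\mu_t,\psi_k\>$ vanishes at $t=T$ and almost everywhere, hence everywhere by right continuity. As $k$ is arbitrary, $\pi=\mu\in\mathcal O$, which is a contradiction.
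\end{proof}

\subsection{Proof of the lower bound}\label{subsec lower}
We recall the lower bound in the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dembo1998}. Let $X_n$ be random vectors in $\R^j$ such that $\sigma_n^{-1}\log\E[e^{\sigma_n\theta\cdot X_n}]\to\Psi(\theta)$ for all $\theta\in\R^j$, where $\Psi$ is finite and differentiable. Then, for every $z\in\R^j$ and every open set $U\ni z$,
\[
\liminf_{n\to\infty}\sigma_n^{-1}\log\P(X_n\in U)\geq-\sup_{\theta\in\R^j}\{\theta\cdot z-\Psi(\theta)\}.
\]

Let $\mathcal O$ be open and let $\mu\in\mathcal O$ satisfy $\mathcal Q_T(\mu)<\infty$. Take the sets of Lemma \ref{lem tight} for $L=\mathcal Q_T(\mu)+1$, and take $j$ as in Lemma \ref{lem neighborhood}. Put
\[
X_n=\big(Z_n(v_i)\big)_{i\leq j},\qquad z=\big(\ell(\mu,v_i)\big)_{i\leq j}.
\]
By Lemma \ref{lem laplace}, the above hypothesis holds with the quadratic form $\Psi(\theta)=\Lambda(\sum_i\theta_iv_i)$. Since $\theta\cdot z=\ell(\mu,\sum_i\theta_iv_i)$, formula \eqref{legendre} shows that $\theta\cdot z-\Psi(\theta)\leq\mathcal Q_T(\mu)$ for all $\theta$. Consequently,
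\begin{equation}\label{GE}
\liminf_{n\to\infty}\frac1{\sigma_n}\log\P\Big(|X_n-z|_\infty<\frac1{2j}\Big)\geq-\mathcal Q_T(\mu).
\end{equation}
On the other hand, by Lemma \ref{lem neighborhood},
\[
\P(\mu^n\in\mathcal O)\geq\P\Big(|X_n-z|_\infty<\frac1{2j}\Big)-\P(\mu^n\notin\mathcal K_j)-\sum_{i\leq j}\P\Big(|\ell(\mu^n,v_i)-Z_n(v_i)|>\frac1{2j}\Big).
\]
By Lemmas \ref{lem tight} and \ref{lem equivalence}, the subtracted terms add up to at most $e^{-\sigma_n(L+o(1))}$. As $L>\mathcal Q_T(\mu)$, it follows from \eqref{GE} that
\[
\liminf_{n\to\infty}\sigma_n^{-1}\log\P(\mu^n\in\mathcal O)\geq-\mathcal Q_T(\mu).
\]
Taking the supremum over $\mu\in\mathcal O$ completes the proof of Theorem \ref{thm mdp}. \qed

\end{document}
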